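\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\res}{Res}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\ran}{ran}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\pv}{\mathrm{p.v.}\!}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{A pole in the bulk of a unitary ensemble:\\ universality of Painlev\'e III with a sharp error term}
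\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider an $N\times N$ unitary ensemble whose potential is perturbed by a pole of any even order at a point in the bulk of the spectrum. The potential need only be analytic near that point. Suppose that the pole acts over $L$ level spacings. We prove that the change in the logarithm of the partition function is an explicit residue, plus the logarithm of a universal isomonodromic tau function, plus $O(L/N+L^4/N^2)$. The estimate is uniform for $1\le L\le cN$ and in the order and shape of the pole. Both error terms are attained, so $L=o(N^{1/2})$ is the sharp range for a relative error $o(1)$. For the Gaussian model of Brightmore, Mezzadri and Mo, this extends the Painlev\'e III asymptotics from $z,t=O(N^{-1/2})$ to $|z|+|t/z|=o(N^{1/4})$. In their double scaling regime it replaces the error $O(N^{-1/2})$ by an explicit term of order $N^{-1}$.
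\end{abstract}

\noindent 2020 MSC: 60B20, 34M55, 35Q15.

\tableofcontents

\section{Introduction}
\subsection{Background}

The starting point of this paper is the integral
\begin{equation}\label{eq:EN}
E_N(z,t)=\frac1{N!}\int_{\R^N}\prod_{j=1}^N\exp\Bigl(-\frac{z^2}{2x_j^2}+\frac t{x_j}-\frac{x_j^2}2\Bigr)\prod_{j<k}(x_k-x_j)^2\,d^Nx ,
\end{equation}
which arose in work of Berry and Shukla~\cite{BS} on the zeros of the Riemann zeta function. Brightmore, Mezzadri and Mo~\cite[Theorem 2.2]{BMM} found the limit of $\log\bigl(E_N(z,t)/E_N(0,0)\bigr)$, with relative error $O(N^{-1/2})$, when
\begin{equation}\label{eq:u}
u_1=\sqrt N\,t,\qquad u_2=Nz^2
\end{equation}
lie in certain fixed intervals. Using a result of Chen and Its~\cite{CI}, they expressed this limit through a solution of the Painlev\'e III (PIII) equation. They also suggested that the same description should apply whenever such a pole is added to a smooth potential.

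Earlier, Mezzadri and Mo~\cite{MM} had studied \eqref{eq:EN} for $|z|$ between $N^{-1/2}$ and $N^{1/4}$, with the simple pole too weak to affect the equilibrium measure. The closest later result that we know is due to Atkin, Claeys and Mezzadri~\cite{ACM}. It concerns the Gaussian Unitary Ensemble (GUE) with a monomial $x^{-2k}$ added at the centre of the spectrum, a model that symmetry reduces to two Laguerre ensembles. When the scaled strength of the pole converges, they obtain the partition function in terms of a PIII hierarchy, with error $O(N^{-1})$. They also prove universality of the correlation kernel for a pole at a hard edge. Xu, Dai and Zhao~\cite{XDZ} give asymptotics for the Laguerre weight that are uniform in the strength of a simple pole, and Dai, Xu and Zhang~\cite{DXZ} treat poles near the soft edge of the GUE. Limits of ensembles deformed in the bulk by a fixed microscopic symbol are studied in~\cite{CS,CACSS}.

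We prove the universality predicted in~\cite{BMM} and determine how strong the pole may be before it fails. A strong pole can open a gap in the spectrum, and its wells can trap a growing number of eigenvalues. Our estimate covers all these configurations, and the transitions between them, at once.

\subsection{The Riemann--Hilbert Problem and Positivity}

A steepest descent analysis would need a separate construction for each configuration, and a regular equilibrium measure. We use positivity instead. In a suitable basis, each column of the solution of the Riemann--Hilbert problem (RHP) of Fokas, Its and Kitaev~\cite{FIK} defines an analytic map from the upper half-plane to the unit disc. The Schwarz--Pick lemma then gives bounds that hold for every weight (Sec.~\ref{s:RH}). The use of such maps to prove universality under local hypotheses is due to Eichinger, Luki\'c and Simanek~\cite{ELS}.

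The local parametrix is constructed in Sec.~\ref{s:model}, by a variant of the method of integrable operators~\cite{IIKS}; see~\cite{CT} for symbols with rapid decay. In Sec.~\ref{s:est} we prove the main estimate: whatever happens near the pole, its effect on the RHP at distance $r$ is at most $\exp\bigl(C(1+L^2/r)\bigr)$. In Sec.~\ref{s:hankel} we write the error exactly as a Fredholm determinant on a circle, of the kind used by Cafasso, Gavrylenko and Lisovyy~\cite{CGL}, and bound both this determinant and its reciprocal. Sec.~\ref{s:gue} returns to \eqref{eq:EN} and proves sharpness.

\section{Statement of Results}

By a \emph{pole} we mean a function
\[
\phi(x)=\sum_{k=1}^d t_kx^{-k},\qquad t_k\in\R,\quad d\ge2\text{ even},\quad t_d>0 .
\]
For $L\ge1$, we say that it has \emph{size at most $L$} if
\begin{equation}\label{eq:size}
|\phi(x)|\le L\quad\text{for complex }|x|\ge L,\qquad \phi(x)\ge -L\quad\text{for real }x\neq0 .
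\end{equation}
By the Schwarz lemma, $|\phi(x)|\le L^2/|x|$ for $|x|\ge L$.

Let $\Pi$ be the projection in $L^2(\R)$ with kernel $\sin(x-x')/(\pi(x-x'))$. Put $f=e^{-\phi}$, $f(0)=0$. Since $f-1\in L^2(\R)$, we may define
\begin{equation}\label{eq:tau}
\tau(\phi)={\det}_2\bigl(1+\Pi(f-1)\Pi\bigr)\exp\Bigl(\frac1\pi\,\pv\int_\R(f-1)\,dx\Bigr).
\end{equation}
Here $\det_2$ is the regularised determinant of a Hilbert--Schmidt perturbation, and the principal value is taken at infinity. Write $\cD=\sum_k kt_k\,\partial/\partial t_k$, and let $\sigma_1,\sigma_3$ be the usual Pauli matrices.

\begin{proposition}\label{p:tau}
The function $\tau$ is positive and smooth, and $\tau(s\phi)\to1$ as $s\downarrow0$. It is the Jimbo--Miwa--Ueno tau function, with times $t_1,\dots,t_d$, of an isomonodromic system
\begin{equation}\label{eq:lax}
\partial_\zeta\Psi^\circ=\Bigl(i\sigma_3+\sum_{k=1}^{d+1}A_k\zeta^{-k}\Bigr)\Psi^\circ .
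\end{equation}
As $\zeta\to\infty$,
\begin{equation}\label{eq:homega}
\Psi^\circ e^{-i\zeta\sigma_3}=I+\frac1\zeta\begin{pmatrix}ih/2&\omega\\ \bar\omega&-ih/2\end{pmatrix}+O(\zeta^{-2}),
\qquad h=\cD\log\tau,\quad 4|\omega|^2=h-\cD h .
\end{equation}
If $\phi$ is even, then $\omega$ is purely imaginary.
\end{proposition}

For $d=2$, \eqref{eq:lax} is the linear system of~\cite{BMM}.

Now let $\mu$ be any positive measure on $\R$ with finite moments and infinite support, and let $n\ge1$. Let $\mathbb E$ denote expectation for the probability measure proportional to $\prod_{j<k}(x_k-x_j)^2\prod_{j=1}^n d\mu(x_j)$. We study
\[
E(\phi)=\mathbb E\prod_{j=1}^n e^{-\phi(x_j)},
\]
the ratio of the $n\times n$ Hankel determinants of $e^{-\phi}\mu$ and $\mu$. Suppose that $d\mu=e^{-W}dx$ on $(-R,R)$, with $W$ analytic in the disc $|x|<R$. We shall see that
\begin{equation}\label{eq:q}
q(x)=\mathbb E\Bigl(\sum_{j=1}^n\frac1{x-x_j}-\frac{W'(x)}2\Bigr)^2,\qquad x\notin\R,
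\end{equation}
extends analytically to the whole disc. In the bulk, $\sqrt{-q}/\pi$ is the density of eigenvalues with its oscillations removed. Our only hypothesis says that this density is roughly $1/\pi$:
\begin{equation}\label{eq:H}
q(0)=-1,\qquad |q(x)+1|\le\tfrac14\quad\text{for complex }|x|<R .
\end{equation}
In applications $R$ is of order $n$. Define the unfolded variable and the unfolded pole by
\[
\zeta=\theta(x)=\int_0^x\sqrt{-q},\qquad \tilde\phi=\text{the principal part of }\phi\circ\theta^{-1}\text{ at }0 .
\]
Two further numbers enter the corrections. One is the Schwarzian derivative $S=O(R^{-2})$ of $\theta^{-1}$ at $0$. The other is the amplitude $\gamma=O(R^{-1})$ of the oscillation of the one-point function $\rho_1$:
\begin{equation}\label{eq:gamma}
\pi\rho_1(x)=\theta'(x)+\im(\gamma e^{-2ix})+O(R^{-2}),\qquad -1\le x\le1 .
\end{equation}
This expansion is proved in Sec.~\ref{ss:bulk}. Our main result is the following.

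\begin{theorem}\label{t:main}
There are absolute constants $c_0,C>0$ with the following property. Assume \eqref{eq:H}, and let $\phi$ be a pole of size at most $L$, where $1\le L\le c_0R$. Then
\begin{equation}\label{eq:main}
\log E(\phi)=\frac12\res_{0}(W'\phi)+\log\tau(\tilde\phi)+\Delta,\qquad |\Delta|\le C\Bigl(\frac LR+\frac{L^4}{R^2}\Bigr).
\end{equation}
If moreover $L^2\le c_0R$, then, with an absolute implied constant,
\begin{equation}\label{eq:second}
\Delta=-2\re(\gamma\bar\omega)-\frac12|\gamma|^2h^2-\frac S{24}\bigl(h^2+t_1^2\bigr)+O\Bigl(\frac{L^3}{R^2}+\frac{L^6}{R^3}\Bigr).
\end{equation}
Here $h$ and $\omega$ are evaluated at $\tilde\phi$, and $|h|\le CL^2$, $|\omega|\le CL$.
\end{theorem}

The constants do not depend on $n$, on $\mu$, or on the order of the pole. The next statement covers one-cut, multi-cut and critical potentials alike.

\begin{corollary}\label{c:V}
Let $V:\R\to\R$ be continuous, with $V(x)/\log|x|\to+\infty$ as $|x|\to\infty$. Suppose that near $x_0$ the potential $V$ is real analytic and its equilibrium measure has a positive continuous density $\rho_V$. Take $n=N$ and $d\mu=e^{-NV}dx$. Then $\kappa_N=\sqrt{-q(x_0)}\sim\pi\rho_V(x_0)N$. In the variable $\kappa_N(x-x_0)$, Theorem~\ref{t:main} applies with $R=\delta N$, for some $\delta>0$ and all large $N$. In particular, for every fixed pole,
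\[
\mathbb E\prod_{j=1}^Ne^{-\phi(\kappa_N(x_j-x_0))}=\exp\Bigl(\frac{NV'(x_0)}{2\kappa_N}\,t_1\Bigr)\,\tau(\phi)\,\bigl(1+O(N^{-1})\bigr).
\]
\end{corollary}

For the model \eqref{eq:EN}, let $u_1,u_2$ be as in \eqref{eq:u}, evaluate $\tau,h,\omega$ at $\phi=u_2/(2x^2)-u_1/x$, and set
\[
\ell=\max\bigl\{1,\ (Nz^2)^{1/3},\ t^2/z^2\bigr\},\qquad
\Delta_N=\log\frac{E_N(z,t)}{E_N(0,0)}-\frac{z^2}4-\log\tau .
\]

\begin{theorem}\label{t:gue}
There are absolute constants $c_1,C>0$ such that $|\Delta_N|\le C(\ell/N+\ell^4/N^2)$ for all real $z\ne0$ and $t$ with $\ell\le c_1N$. In particular, $\Delta_N\to0$ if $|z|+|t/z|=o(N^{1/4})$. For $\ell^2\le c_1N$,
\begin{equation}\label{eq:gue2}
\Delta_N=\frac{(-1)^N}{2N}\im\omega-\frac{4h^2+u_1^2}{96N^2}+O\Bigl(\frac{\ell^3}{N^2}+\frac{\ell^6}{N^3}\Bigr).
\end{equation}
Both terms of the bound are attained when $t=0$:
\begin{enumerate}
\item[(a)] There are $c>0$ and arbitrarily large fixed $u_2$ for which $\lim_{N\to\infty}N|\Delta_N|\ge c\,\ell$.
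\item[(b)] If $z\to+\infty$, $z=o(N)$, and $zN^{-1/4}$ tends to $0$ or to $\infty$, then
\[
\Delta_N\sim-\tfrac38\,(z/2)^{8/3}N^{-2/3}.
\]
If $z=\alpha N^{1/4}$ with $\alpha>0$ small and fixed, then $\limsup\Delta_N<0$.
\end{enumerate}
\end{theorem}

For fixed $u_1,u_2$ the theorem identifies $\log\tau$ with the double scaling limit that is expressed through PIII in~\cite{BMM}. Thus \eqref{eq:tau} is a closed formula for that limit.

\begin{remark}
When $L^2$ is at least of order $R$, the quantity $\Delta$ need not be small. Proposition~\ref{p:exact} gives it exactly and \eqref{eq:main} bounds it sharply, but in that range we do not evaluate it up to $o(1)$.
\end{remark}

From now on $z=x+iy$ is a complex variable, and the parameters of \eqref{eq:EN} appear only through $u_1,u_2$. The letter $C$ denotes absolute constants that may change from line to line.

\section{Riemann--Hilbert Analysis}\label{s:RH}

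\subsection{The Matrix $Y$}

For a $\C^2$-valued function put $u^\sharp(z)=\sigma_1\overline{u(\bar z)}$. Let $\cH\subset L^2(\mu)$ be a Hilbert space of entire functions with reproducing kernel $K(z,\bar z')$. We call a matrix $Y=(v,p)$, with columns $v$ and $p$, a \emph{solution for $(\mu,\cH)$} if it has the following properties.
\begin{enumerate}
\item[(Y1)] $p=p^\sharp$ is entire, $v$ is analytic in $\C_+$, and $\det Y=1$. On every interval where $\mu$ has a smooth density $w$, the function $v$ is smooth up to $\R$ and $v+v^\sharp=wp$.
\item[(Y2)] $2\pi i\,(z-z')K(z,z')=\det(p(z),p(z'))$.
\item[(Y3)] $|v_2|<|v_1|$ and $|p_1|<|p_2|$ in $\C_+$.
\item[(Y4)] $G(z):=\det(v(z),p'(z))=\pv\int K(x,x)(z-x)^{-1}d\mu(x)$ in $\C_+$.
\end{enumerate}
These properties persist when $Y$ is multiplied on the left by a constant in $SU(1,1)$. The second inequality in (Y3) follows from (Y2), because
\begin{equation}\label{eq:CD}
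|p_2(z)|^2-|p_1(z)|^2=4\pi y\,K(z,\bar z).
\end{equation}

Let $\cH$ consist of the polynomials of degree less than $n$. Let $P_k$ be the orthonormal polynomials, and $\alpha_n$ the ratio of the leading coefficients of $P_{n-1}$ and $P_n$. Put
\[
p=\sqrt{\pi\alpha_n}\begin{pmatrix}P_{n-1}+iP_n\\P_{n-1}-iP_n\end{pmatrix},\qquad v(z)=\frac1{2\pi i}\int\frac{p(x)\,d\mu(x)}{x-z}.
\]
Up to constant matrix factors, $(v,p)$ is the matrix of~\cite{FIK}.

\begin{lemma}\label{l:OP}
This $Y=(v,p)$ is a solution for $(\mu,\cH)$, and
\begin{equation}\label{eq:var}
\mathbb E\Bigl(\sum_j\frac1{z-x_j}\Bigr)^2-G(z)^2=\det(p',p)\det(v,v').
\end{equation}
\end{lemma}

\begin{proof}
(Y2) is the Christoffel--Darboux formula. It gives
\begin{equation}\label{eq:vp}
\det(v(z),p(x))=1-(x-z)\int\frac{K(s,x)}{s-z}\,d\mu(s).
\end{equation}
Setting $x=z$ gives $\det Y=1$, and the rest of (Y1) is the Plemelj formula. Differentiating \eqref{eq:vp} at $x=z$ gives $G(z)=\int K(s,z)(z-s)^{-1}d\mu(s)$. This is (Y4), since $P_k$ is orthogonal to $(P_k(s)-P_k(z))/(s-z)$.

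By \eqref{eq:vp}, $m(x)=\det(v(z),p(x))/(x-z)$ is the component of $1/(x-z)$ orthogonal to $\cH$. It is not zero, so
\[
0<\int|m|^2d\mu=\int\frac{m(x)}{x-\bar z}\,d\mu(x)=\frac\pi y\bigl(|v_1(z)|^2-|v_2(z)|^2\bigr).
\]
This proves (Y3). Finally, the left side of \eqref{eq:var} equals
\[
\frac12\iint\Bigl(\frac1{z-x}-\frac1{z-s}\Bigr)^2K(x,s)^2d\mu(x)d\mu(s)=\det\Bigl(\frac1{2\pi i}\int\frac{p(x)p(x)^T}{(x-z)^2}\,d\mu(x)\Bigr).
\]
By orthogonality, $\frac1{2\pi i}\int pp^T(x-z)^{-1}d\mu-v(z)p(z)^T$ is constant. Hence the last determinant is $\det(v'p^T+vp'^T)=\det(v',v)\det(p,p')$.
\end{proof}

Let $Y$ be any solution. Suppose that $d\mu=e^{-W}dx$ on the real points of a disc, or punctured disc, with real centre, and that $W$ is analytic there. In its upper half set
\begin{equation}\label{eq:Psi}
\Psi=Ye^{W\sigma_3/2}\begin{pmatrix}1&-1\\0&1\end{pmatrix}.
\end{equation}
On the real axis $\Psi=e^{W/2}(v,v^\sharp)\in SU(1,1)$. By reflection, $\Psi$ continues to the whole domain and has the form $(\psi,\psi^\sharp)$. Note that $\psi+\psi^\sharp=e^{-W/2}p$. Define
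\[
A=\Psi'\Psi^{-1},\qquad q=-\det A,\qquad g=G-W'/2 .
\]
In $\C_+$ we have
\begin{equation}\label{eq:A}
Y^{-1}AY=\begin{pmatrix}-g&\det(p',p)\\ \det(v,v')&g\end{pmatrix},\qquad q=g^2+\det(p',p)\det(v,v').
\end{equation}
By \eqref{eq:var}, this $q$ agrees with \eqref{eq:q}, which is therefore analytic.

\subsection{Consequences of Positivity}

By (Y3), $a=v_2/v_1$ and $b=p_1/p_2$ map $\C_+$ to the unit disc, and
\begin{equation}\label{eq:fact}
Y=\Sigma\,\diag(v_1,p_2),\qquad \Sigma=\begin{pmatrix}1&b\\a&1\end{pmatrix},\qquad v_1p_2(1-ab)=1 .
\end{equation}
We say that $Y$ is \emph{normalised at} $z_0\in\C_+$ if $b(z_0)=0$. This can be arranged by a left factor in $SU(1,1)$ of norm at most $2(1-|b(z_0)|^2)^{-1/2}$. The functions $G,g,q$ do not depend on the normalisation.

\begin{lemma}\label{l:pick}
In $\C_+$, wherever the quantities are defined,
\begin{equation}\label{eq:loop}
|G-p_2'/p_2|\le y^{-1},\qquad |q-g^2|\le y^{-2}.
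\end{equation}
If $Y$ is normalised at $z_0$ and $\eta(z)=|z-\bar z_0|^2/(4y\im z_0)$, then
\begin{equation}\label{eq:eta}
1-|b|^2\ge\eta^{-1},\qquad |1-ab|\ge(2\eta)^{-1},\qquad \|A\|\le8\eta\,(|g|+y^{-1}).
\end{equation}
\end{lemma}

\begin{proof}
The Schwarz--Pick lemma gives $|a'|\le(1-|a|)/y\le|1-ab|/y$, and likewise for $b$. So all entries of
\[
\Sigma^{-1}\Sigma'=\frac1{1-ab}\begin{pmatrix}-ba'&b'\\a'&-ab'\end{pmatrix}
\]
are at most $1/y$ in modulus. By \eqref{eq:A} and \eqref{eq:fact}, $G-p_2'/p_2$ is the last entry of this matrix. Also $\Sigma^{-1}A\Sigma$ has diagonal $(-g,g)$ and the same off-diagonal entries as $\Sigma^{-1}\Sigma'$. This proves \eqref{eq:loop}. The first bound in \eqref{eq:eta} is again the Schwarz--Pick lemma. It implies the second, and then $\|\Sigma\|\le2$ and $\|\Sigma^{-1}\|\le4\eta$ give the third.
\end{proof}

A classical device removes the singularity of these bounds at the real axis.

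\begin{lemma}\label{l:trick}
Let $F$ be analytic in $|z-x_0|<r$, with $x_0$ real. If $\|F\|\le M(r/|y|)^k$ there for an integer $k\ge0$, then $\|F\|\le3^kM$ for $|z-x_0|\le r/2$.
\end{lemma}

\begin{proof}
On the boundary circle $|1-(z-x_0)^2/r^2|=2|y|/r$. Apply the maximum principle to $(1-(z-x_0)^2/r^2)^kF(z)$, first with a slightly smaller $r$.
\end{proof}

\section{Local Parametrix Near the Origin}\label{s:model}

\subsection{Existence}

Fix a pole $\phi$ and take $d\mu=f\,dx$, so that $W=\phi$. Let $\cH=\ran\Pi$ be the Paley--Wiener space. On $\cH$ the operator $T=\Pi f\Pi$ is positive and injective, and $T-1$ is Hilbert--Schmidt. Hence $T$ is invertible, $\tau>0$, and the norms of $L^2(\mu)$ and $L^2(\R)$ are equivalent on $\cH$. Put
\[
p^0=(e^{iz},e^{-iz})^T,\qquad p=p^0-T^{-1}\Pi\bigl((f-1)p^0\bigr).
\]
Then $fp-p^0$ belongs to $L^2$ and is annihilated by $\Pi$. It therefore equals $r+r^\sharp$ with $r\in e^{iz}H^2_+$, where $H^2_\pm$ are the Hardy spaces of $\C_\pm$. With $e_1,e_2$ the standard basis, set $v=e^{iz}e_1+r$. Thus $v+v^\sharp=fp$ on $\R$. Since $r$ is the Cauchy transform of $fp-p^0$, the matrix $Y=(v,p)$ is smooth up to $\R$, jointly in $z$ and the $t_k$. Define $\Psi$ on $\C\setminus\{0\}$ by \eqref{eq:Psi} and reflection.

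\begin{lemma}\label{l:model}
The matrix $Y$ is a solution for $(f\,dx,\cH)$. The function $\Phi=\Psi e^{-iz\sigma_3}$ is analytic at infinity, and $\Phi(\infty)=I$.
\end{lemma}

\begin{proof}
In $\C_+$ the columns of $\Phi$ are $e^{\phi/2}ve^{-iz}$ and $(e^{-\phi/2}p-e^{\phi/2}v)e^{iz}$. For large $|z|$ they are $O(1+y^{-1/2})$, and they tend to $e_1$ and $e_2$ as $y\to\infty$. By symmetry and Lemma~\ref{l:trick}, $\Phi$ is bounded near infinity. So it is analytic there, with value $I$. The function $\det\Phi$ equals $\det Y$ in $\C_+$, so by symmetry it is bounded near $0$. Hence it is identically $1$, and (Y1) holds.

Fix $z\in\C_+$. The function $k(x)=\det(p(x),p(z))/(2\pi i(x-z))$ lies in $\cH$. For $F\in\cH$ we have $Fv\in H^1_++H^2_+$ and $Fv^\sharp\in H^1_-+H^2_-$. Since $fp=v+v^\sharp$, Cauchy's formula gives $\int Fkf\,dx=F(z)\det(v(z),p(z))=F(z)$. This is (Y2).

Next let $m(x)=\det(v(z),p(x))/(x-z)$. For real $x$,
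\[
fm=\frac{\det(v(z),v(x))}{x-z}+\frac{\det(v(z),v^\sharp(x))}{x-z},\qquad \overline{m(x)}=\frac{\det(p(x),v^\sharp(\bar z))}{x-\bar z}.
\]
The first summand is in $e^{ix}H^2_+$ and $\bar m\in e^{-ix}H^2_+$, so their product has integral zero. The second summand is in $e^{-ix}H^2_-$, and Cauchy's formula at $\bar z$ applies. We obtain $\int|m|^2f\,dx=\pi y^{-1}(|v_1(z)|^2-|v_2(z)|^2)$, which gives (Y3).

Extend $G$ by $G(\bar z)=\overline{G(z)}$. By (Y1) and (Y2), its jump across $\R$ is $-2\pi ifK(x,x)$. From $e^{\phi/2}v=e^{iz}\Phi e_1$ and $e^{-\phi/2}p=\Phi p^0$ we get $G=\mp i+O(z^{-2})$ at infinity in $\overline{\C_\pm}$. Cauchy's formula on large discs now gives (Y4).
\end{proof}

\subsection{Isomonodromic Equations}

Below, $\res$ denotes the coefficient of $z^{-1}$ in an asymptotic series at $0$ in $\C_+$. If $\mu$ has a smooth density that is flat at $0$, then (Y4) gives
\begin{equation}\label{eq:mom}
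\res\,(z^{-k}G)=-\pv\int x^{-k}K(x,x)\,d\mu(x),\qquad k\ge1 .
\end{equation}

\begin{proof}[Proof of Proposition~\ref{p:tau}]
The kernel of $T^{-1}\Pi$ is $K$. With $\partial_k=\partial/\partial t_k$, we therefore have
\begin{equation}\label{eq:dtau}
\begin{split}
\partial_k\log\tau&=\tr\bigl((T^{-1}-1)\Pi(\partial_kf)\Pi\bigr)+\frac1\pi\,\pv\int\partial_kf\,dx\\
&=\pv\int K(x,x)\,\partial_kf\,dx=\res\,(z^{-k}G).
\end{split}
\end{equation}
For the second equality, cut $\partial_kf$ off outside $[-M,M]$ and let $M\to\infty$ in Hilbert--Schmidt norm.

By \eqref{eq:Psi} and symmetry, $A$ and $(\partial_k\Psi)\Psi^{-1}$ have poles of order at most $d+1$ and $k$ at $0$. At infinity they tend to $i\sigma_3$ and $0$. So they are rational, and $\Psi^\circ=\Psi$ solves an isomonodromic system \eqref{eq:lax}. Since $G=-\frac12\tr(\sigma_3Y^{-1}Y')$, formula \eqref{eq:dtau} is the definition of the tau function in~\cite{JMU}.

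Write $\Phi=\exp(\Phi_1z^{-1}+\Phi_2z^{-2}+\cdots)$, with traceless $\Phi_k$. Then
\begin{equation}\label{eq:A12}
A_1=i[\Phi_1,\sigma_3],\qquad A_2=-\Phi_1+i[\Phi_2,\sigma_3]+\tfrac12[\Phi_1,A_1].
\end{equation}
At infinity $q=-\det(i\sigma_3+\Phi^{-1}\Phi')=-1-2i(\Phi_1)_{11}z^{-2}+O(z^{-3})$. At the origin, \eqref{eq:A} and \eqref{eq:dtau} give $\res\,(zq)=-\res\,(z\phi'G)=\cD\log\tau$. As $q$ is a Laurent polynomial, $(\Phi_1)_{11}=ih/2$. The form of $\Phi_1$ in \eqref{eq:homega} now follows by symmetry.

Because $(\cD+z\partial_z)\phi=0$, the matrix $(\cD\Psi+z\Psi')\Psi^{-1}$ is bounded at $0$, so it equals $iz\sigma_3+A_1$. That is, $\cD\Phi+z\Phi'=iz[\sigma_3,\Phi]+A_1\Phi$. The $(1,1)$ entry of the coefficient of $z^{-1}$ gives $(\cD-1)h=-4|\omega|^2$. For even $\phi$ the construction gives $\Phi(-z)=\sigma_1\Phi(z)\sigma_1$, so $\bar\omega=-\omega$.

Finally replace $\phi$ by $s\phi$ and let $s\downarrow0$. By dominated convergence $\|f-1\|_2\to0$ and $\pv\int(f-1)\to0$, so $\tau\to1$. Moreover $p-p^0\to0$ and $r\to0$ in $L^2$. With Lemma~\ref{l:trick} this also shows that
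\begin{equation}\label{eq:s0}
\Phi\to I\quad\text{locally uniformly in }\C\setminus\{0\}\text{ as }s\downarrow0 .
\end{equation}
\end{proof}

From here on, a superscript $\circ$ marks the objects $Y,\Psi,A,G$ of this section.

\section{Uniform Estimates for the RHP}\label{s:est}

\subsection{Solution Near a Regular Bulk Point}\label{ss:bulk}

\begin{lemma}\label{l:bulk}
There are absolute constants $\epsilon\in(0,\frac14)$ and $R_0\ge1$ with the following property. Let $Y$ be a solution normalised at $x_0+iR$, where $x_0$ is real and $R\ge R_0$. Suppose that $W$ is analytic and $|q+1|\le\frac12$ in $|z-x_0|<R$. Put $\theta(z)=\int_{x_0}^z\sqrt{-q}$. Then
\[
\|\Psi(z)e^{-i\theta(z)\sigma_3}\|\le C\qquad\text{for }|z-x_0|\le\epsilon R .
\]
\end{lemma}

\begin{proof}
Take $x_0=0$. Since $|\theta'-1|<\frac13$, the map $\theta$ is univalent and preserves the sign of the imaginary part. Lemma~\ref{l:pick} and symmetry give $\|A\|\le C(R/|y|)^2$ in the disc. By Lemma~\ref{l:trick}, $\|A\|\le C$ for $|z|\le R/2$.

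The matrix $A(0)$ lies in $\mathfrak{su}(1,1)$ and has determinant $\theta'(0)^2>0$. Hence it equals $\pm i\theta'(0)J\sigma_3J^{-1}$ for some $J\in SU(1,1)$. Every such $J$ satisfies
\begin{equation}\label{eq:J}
\|J\sigma_3J^{-1}\|=\|JJ^*\|=\|J\|^2 .
\end{equation}
So $J$ is bounded, and we may replace $Y$ by $J^{-1}Y$.

Use the variable $\zeta=\theta(z)$. The matrix $A/\theta'$ has eigenvalues $i,-i$ and equals $\pm i\sigma_3+O(|\zeta|/R)$. For small $|\zeta|/R$, an analytic gauge transformation $I+O(|\zeta|/R)$ therefore turns $\chi'=A\chi$ into a system with matrix $\pm i\sigma_3+\mathcal R$, where $\|\mathcal R\|\le C/R$. Let $\rho=\delta R$, with $\delta$ a small absolute constant. Order the coordinates so that the eigenvalue $i$ comes first, and consider Levinson's equation
\[
u(\zeta)=\binom10+\int_{i\rho}^\zeta\diag\bigl(1,e^{-2i(\zeta-\xi)}\bigr)\mathcal R(\xi)u(\xi)\,d\xi,\qquad|\zeta|\le\rho .
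\]
On the straight path the exponential has modulus at most $1$, so the integral operator has norm $O(\delta)$. The function $e^{i\zeta}u$ solves the transformed system. Undoing the gauge, we get two independent solutions of $\chi'=A\chi$,
\[
\chi=e^{i\zeta}(e_j+O(\delta)),\qquad \chi^\sharp=e^{-i\zeta}(\sigma_1e_j+O(\delta)),\qquad|\zeta|\le\rho,
\]
where $j=1$ or $2$. Take $R_0$ so large that $e^{-2\rho}\le\delta$.

The solution $e^{-W/2}p$ is invariant under $\sharp$, so it equals $\nu\chi+\bar\nu\chi^\sharp$ with $\nu\neq0$. At $\zeta=i\rho$ it is a multiple of $\sigma_1e_j+O(\delta)$. Thus $|p_1|<|p_2|$ forces $j=1$.

Now write $\psi=\alpha\chi+\alpha'\chi^\sharp$. From $\det(\psi,\psi^\sharp)=1$ we get $|\alpha|^2-|\alpha'|^2=1+O(\delta)$. The inequality $|v_2|<|v_1|$ at $\zeta=i\rho$ gives $|\alpha'|\le2e^{-2\rho}|\alpha|$. Hence $|\alpha|\le2$, and $\psi e^{-i\zeta}$ is bounded for $|\zeta|\le\rho$. The second column is bounded by symmetry.
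\end{proof}

Assume \eqref{eq:H} with $R\ge R_0$. Multiplying by the bounded matrix $\Psi(0)^{-1}$, we may take $\Psi(0)=I$. Then
\begin{equation}\label{eq:B}
B=\Psi e^{-i\theta\sigma_3}\quad\text{satisfies}\quad\|B\|\le C\quad\text{for }|z|\le\epsilon R .
\end{equation}
Put $\beta=B^{-1}dB/d\zeta$. For $|z|\le\epsilon R/2$, Cauchy's estimate gives $\beta=O(R^{-1})$. The identity $\det A=\theta'^2$ reads $\det(i\sigma_3+\beta)=1$, that is, $2i\beta_{11}=\det\beta$. Therefore
\begin{equation}\label{eq:beta}
\beta_{12},\ \beta_{21}=O(R^{-1}),\qquad \beta_{11}=-\beta_{22}=O(R^{-2}).
\end{equation}
On the real axis $\beta_{21}=\overline{\beta_{12}}$. Inserting $e^{-W/2}p=B\,(e^{i\theta},e^{-i\theta})^T$ in (Y2), we find
\[
\pi\rho_1(x)=\pi e^{-W}K(x,x)=\theta'\bigl(1+\im(\beta_{12}e^{-2i\theta})-i\beta_{11}\bigr).
\]
This proves \eqref{eq:gamma}, with $\gamma=\beta_{12}(0)$.

\subsection{The Effect of the Pole at a Distance}

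Let $Y$ be the polynomial solution for a measure satisfying \eqref{eq:H}. A subscript $f$ will mark the objects belonging to $f\mu$, where $f=e^{-\phi}$. Define
\[
\cE=\Psi_f\Psi^{-1},\qquad\text{so that}\quad \cE=Y_fe^{\phi\sigma_3/2}Y^{-1}\quad\text{in }\C_+ .
\]
With $u^\perp=(u_2,-u_1)$ we have
\[
\cE(z)=\frac{e^{\phi(z)/2}}{2\pi i}\int\frac{f(x)p_f(x)p(z)^\perp-f(z)p_f(z)p(x)^\perp}{x-z}\,d\mu(x).
\]
The numerator vanishes at $x=z$. So $\cE$ is analytic in $\C\setminus\{0\}$, with at most polynomial growth. It is bounded as $z\to i\infty$, since there $v,v_f=O(z^{-n})$ and $p,p_f=O(z^n)$. Hence $\cE$ is analytic at infinity. By the identity theorem it keeps the symmetry of $\Psi$, so $\cE(\infty)\in SU(1,1)$.

We also allow the case $d\mu=dx$, $\cH=\ran\Pi$, $\Psi=e^{iz\sigma_3}$. Then $R=\infty$, $\Psi_f=\Psi^\circ$ and $\cE=\Phi$.

\begin{proposition}\label{p:far}
Let $\phi$ have size at most $L$, where $L\ge R_0$. Choose the left factors so that $\Psi(0)=I$ and $\cE(\infty)=I$. In both cases, if $5L\le r\le\epsilon R$, then
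\begin{equation}\label{eq:far}
\log\|\cE(z)\|\le C\Bigl(1+\frac{L^2}r\Bigr)\qquad\text{for }|z|\ge r .
\end{equation}
\end{proposition}

\begin{proof}
\emph{Step 1: comparison of the kernels.} Let $F\in\cH$ have norm $1$ in $L^2(\mu)$. Put $F_0=Fe^{-W/2}$ and $\lambda^2=\int_{|x|\ge L}|F|^2d\mu\le1$. By \eqref{eq:B} and (Y2),
\[
|F_0(z)|^2\le|e^{-W(z)}|K(z,\bar z)\le e^{CL}\qquad\text{for }|z|\le4L .
\]
On $[2L,3L]$ we thus have $|F_0'|\le e^{CL}$. With integrals over this interval, it follows that $|F_0|^2\le L^{-1}\int|F_0|^2+2\int|F_0F_0'|\le e^{CL}\lambda$ there. The two-constants theorem in $\{|z|<4L\}\setminus[2L,3L]$ gives $|F_0|^2\le e^{CL}\lambda^c$ on $[-L,L]$, with $c>0$ absolute. Hence $1\le\lambda^2+e^{CL}\lambda^c$, and so $\lambda\ge e^{-CL}$.

By \eqref{eq:size}, $f\le e^L$ on $\R$ and $f\ge e^{-L}$ for $|x|\ge L$. So the norms of $L^2(\mu)$ and $L^2(f\mu)$ agree on $\cH$ within a factor $e^{CL}$. Since $K(z,\bar z)$ is the squared norm of evaluation at $z$,
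\[
e^{-CL}\le K_f(z,\bar z)/K(z,\bar z)\le e^{CL},\qquad z\in\C .
\]

\emph{Step 2: the bulk survives outside distance $CL$.} Normalise $Y$ and $Y_f$ at the same point $z_0$. By Step 1, \eqref{eq:CD} and \eqref{eq:eta},
\begin{equation}\label{eq:ratio}
\bigl|\log|p_{f,2}/p_2|\bigr|\le CL+\tfrac12\log\eta\qquad\text{in }\C_+ .
\end{equation}
Apply the gradient estimate for harmonic functions at $z_0$, and then \eqref{eq:loop}. As $z_0$ is arbitrary, $|G_f-G|\le CL/y$ throughout $\C_+$. Also $|\phi'|\le CL/|z|$ for $|z|\ge2L$, and $|g|\le2+1/y$. Therefore
\begin{equation}\label{eq:gf}
|g_f-g|\le\frac{CL}y,\qquad |q_f-q|\le C\Bigl(\frac Ly+\frac{L^2}{y^2}\Bigr),\qquad 2L\le|z|<R,\quad y>0 .
\end{equation}
For real $x$ with $4L\le|x|\le r$, Lemma~\ref{l:trick} gives $|q_f-q|\le CL/|x|$ in the disc $|z-x|\le|x|/4$. So there is an absolute constant $C_1\ge5$ such that $|q_f+1|\le\frac12$ in this disc whenever $C_1L\le|x|\le r$.

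\emph{Step 3: two preliminary bounds.} Now normalise $Y$ and $Y_f$ at $ir$. By \eqref{eq:fact},
\[
\cE=\Sigma_f\diag\bigl(e^{\phi/2}v_{f,1}/v_1,\ e^{-\phi/2}p_{f,2}/p_2\bigr)\Sigma^{-1}.
\]
Together with \eqref{eq:eta} and \eqref{eq:ratio}, this gives $\|\cE\|\le e^{CL}\eta^3$ for $|z|\ge L$, $y>0$. Here $\eta\le3r/y$ when $|z|\le2r$. Using symmetry, and Lemma~\ref{l:trick} near the real axis, we get
\begin{equation}\label{eq:crude}
\|\cE(z)\|\le e^{CL}(r/|z|)^3,\qquad 2L\le|z|\le r .
\end{equation}
On the real axis we can do much better. Let $C_1L\le|x|\le r$. By Step 2, Lemma~\ref{l:bulk} applies to both $Y$ and $Y_f$ in the disc $|z-x|<|x|/4$. So $\Psi(x)$ and $\Psi_f(x)$ are bounded when normalised at $z_1=x+i|x|/4$. Each change of normalisation has norm at most $2\eta(z_1)^{1/2}\le C(r/|x|)^{1/2}$. Hence
\begin{equation}\label{eq:real}
\|\cE(x)\|\le Cr/|x|,\qquad C_1L\le|x|\le r .
\end{equation}

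\emph{Step 4: harmonic measure.} Let $M(s)=\max_{|z|=s}\log\|\cE\|$. It is nonnegative because $\det\cE=1$, and nonincreasing because $\cE$ is analytic at infinity. If $r\le4C_1L$, then \eqref{eq:crude} gives $M(r)\le CL^2/r$.

Otherwise consider the subharmonic function $\log\|\cE\|+3\log(|z|/r)$ in the half-annulus $C_1L<|z|<r$, $y>0$. It is at most $C$ on the real segments by \eqref{eq:real}, at most $CL$ on the inner arc by \eqref{eq:crude}, and at most $M(r)$ on the outer arc. The harmonic measures of these arcs at $z$ are at most $2C_1L/|z|$ and $2|z|/r$. Taking $|z|=r/4$, we find
\[
M(r)\le M(r/4)\le C+CL^2/r+\tfrac12M(r).
\]
Thus \eqref{eq:far} holds in the normalisation at $ir$, including at $z=\infty$. Passing to the normalisation of the statement replaces $\cE$ by $\Psi(0)^{-1}\cE(\infty)^{-1}\cE\,\Psi(0)$. Here $\|\Psi(0)\|\le C$ by Lemma~\ref{l:bulk} with radius $r$, so only the constant changes.
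\end{proof}

\begin{corollary}\label{c:coef}
For a pole of size at most $L$, where $L\ge R_0$, we have $\|\Phi\|\le C$ for $|z|\ge5L^2$. For $k=1,2$ the matrix $\Phi_k$ is $O(L^{2k})$, and its off-diagonal entries are $O(L^{2k-1})$.
\end{corollary}

\begin{proof}
The bounds on $\Phi$ and $\Phi_k$ follow from \eqref{eq:far} and Cauchy's estimates. Choose $J\in SU(1,1)$ so that $JY^\circ$ is normalised at $iL$. By \eqref{eq:eta}, \eqref{eq:gf} and Lemma~\ref{l:trick}, $\|JA^\circ J^{-1}\|\le C$ on $|z|=5L$, and hence outside this circle. The value at infinity is $iJ\sigma_3J^{-1}$, so $J$ is bounded by \eqref{eq:J}. Thus $A_1=O(L)$ and $A_2=O(L^2)$. Now use \eqref{eq:A12}.
\end{proof}

\section{Asymptotics of the Hankel Determinant}\label{s:hankel}

\subsection{An Exact Formula}

Assume \eqref{eq:H} with $R\ge R_0$, and normalise as in Proposition~\ref{p:far}. From now on $Y^\circ,\Psi^\circ,G^\circ,\Phi$ belong to the pole $\tilde\phi$ and are evaluated at $\zeta=\theta(z)$. The function $\phi_0=\tilde\phi\circ\theta-\phi$ is analytic in $|z|<R$. So is $\cM=\Psi_f(\Psi^\circ)^{-1}$. Indeed, in the upper half-disc
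\begin{equation}\label{eq:M}
\cM=Y_f\,e^{(W-\phi_0)\sigma_3/2}\,(Y^\circ)^{-1},
\end{equation}
which is bounded near $0$, and the lower half-disc follows by symmetry. The matrix $B_f=\Psi_fe^{-i\theta\sigma_3}$ thus has two factorisations,
\begin{equation}\label{eq:two}
B_f=\cE B=\cM\Phi .
\end{equation}

Let $\Gamma$ be the circle $|\zeta|=\rho$, where $\rho=\epsilon R/4$. Let $\cC$ be the Cauchy projection of $L^2(\Gamma,\C^2)$ onto the space $H_+$ of functions analytic inside $\Gamma$. Let $\hat\cC$ be the Cauchy projection in the variable $z=z(\zeta)$, with kernel
\[
\frac1{2\pi i}\,\frac{\sqrt{z'(\zeta)z'(\xi)}}{z(\xi)-z(\zeta)}\,d\xi .
\]
Its range is also $H_+$. Its null space consists of $\sqrt{z'}$ times the functions of $z$ that are analytic outside $\theta^{-1}(\Gamma)$ and vanish at infinity. The integral kernel of $\hat\cC-\cC$ is analytic and vanishes on the diagonal. Define three more projections,
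\[
P=B^{-1}\hat\cC B,\qquad P_f=B_f^{-1}\hat\cC B_f,\qquad Q=\Phi^{-1}\cC\Phi .
\]
Each differs from $\cC$ by a trace class operator with analytic integral kernel. By \eqref{eq:two},
\[
\ran P=\ran\cC,\quad \ran P_f=\ran Q,\quad \ker Q=\ker\cC,\quad \ker P_f=\ker P .
\]
Hence $\cC P_fPQ=\cC P_fQ=\cC Q=\cC$. This says that $\cC P_f$ inverts $PQ$ on $H_+$. Therefore $D=\det_{H_+}(PQ)$ satisfies
\begin{equation}\label{eq:D}
D=\det\bigl(1+(P-\cC)(Q-\cC)\bigr),\qquad D^{-1}=\det\bigl(1+\cC(P_f-\cC)\bigr).
\end{equation}

\begin{proposition}\label{p:exact}
For every pole, $D>0$ and $\Delta=\log D-\frac14\res\,(\phi_0'\phi)$.
\end{proposition}

\begin{proof}
Replace $\phi$ by $s\phi$, $0<s\le1$, so that $\tilde\phi$ and $\phi_0$ are also multiplied by $s$. A dot denotes $\partial_s$. By \eqref{eq:mom} and \eqref{eq:dtau} (compare~\cite{BEH}), and since residues are invariant under a change of variable,
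\[
\partial_s\log E(s\phi)=\res\,(G_f\phi),\qquad \partial_s\log\tau(s\tilde\phi)=\res\,(\theta'G^\circ\phi).
\]
Formula \eqref{eq:M} and $G=-\frac12\tr(\sigma_3Y^{-1}Y')$ give
\[
G_f=\theta'G^\circ+\tfrac12(W-s\phi_0)'-\tfrac12\tr\bigl(\cM^{-1}\cM'\,Y^\circ\sigma_3(Y^\circ)^{-1}\bigr).
\]
The matrix $U=\dot\Phi\Phi^{-1}$ equals $\frac12\phi\,Y^\circ\sigma_3(Y^\circ)^{-1}+O(1)$ at the origin. Hence
\begin{equation}\label{eq:ds}
\partial_s\log\frac{E(s\phi)}{\tau(s\tilde\phi)}=\frac12\res\,(W'\phi)-\frac s2\res\,(\phi_0'\phi)-\res\tr(\cM^{-1}\cM'U).
\end{equation}

On the other hand, $P_fP=P_f$ and $\dot Q\cC=\dot Q$, so
\[
\dot D/D=\tr(\cC P_fP\dot Q)=\tr(P_f\dot Q).
\]
Here $\dot Q=\Phi^{-1}[\cC,U]\Phi$ and $P_f=\Phi^{-1}(\cC+X_1)\Phi$, where $X_1=\cM^{-1}\hat\cC\cM-\cC$. We have $\cC[\cC,U]\cC=0$, $X_1\cC=0$ and $\cC X_1=X_1$. It follows that $\dot D/D=-\tr(X_1U)$. On the diagonal, the kernel of $X_1$ is $(2\pi i)^{-1}\cM^{-1}d\cM/d\zeta$. So $\dot D/D$ is the last term of \eqref{eq:ds}.

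As $s\downarrow0$, we have $E\to1$ by dominated convergence, $\tau\to1$ by Proposition~\ref{p:tau}, and $D\to1$ by \eqref{eq:s0}. Integrating \eqref{eq:ds} completes the proof.
\end{proof}

\subsection{Proof of Theorem~\ref{t:main}}

After adjusting the constants we may assume $L\ge R_0$. Put $\Lambda=L^2/R$.

\emph{The residue.} As a function of $\zeta$, $-\phi_0$ is the regular part of $\phi\circ\theta^{-1}$. Cauchy's integral over $|\zeta|=R/2$ gives $|\phi_0|\le C\Lambda$ for $|\zeta|\le R/4$. For small $c_0$ this is at most $L$, so $\tilde\phi$ has size at most $2L$. The bounds on $h$ and $\omega$ follow from Corollary~\ref{c:coef}. Integration over $\Gamma$ gives $\res\,(\phi_0'\phi)=O(\Lambda^2)$. More precisely, $\phi=t_1/z+O(L^3/|z|^2)$ for $|z|\ge L$, and $1/\zeta-1/z=\text{const}+S\zeta/6+\cdots$. Hence
\begin{equation}\label{eq:res}
\res\,(\phi_0'\phi)=St_1^2/6+O(L^5/R^3).
\end{equation}

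\emph{A bound for all $\Lambda$.} In the annulus $\rho/2\le|\zeta|\le2\rho$, the matrix $B$ is bounded by \eqref{eq:B}. By Proposition~\ref{p:far}, $\Phi$ and $B_f=\cE B$ are bounded there by $e^{C(1+\Lambda)}$. The inverses obey the same bounds, since the determinants are $1$. So $\|P\|\le C$, and in a slightly smaller annulus the kernels of $Q-\cC$ and $P_f-\cC$ are analytic and bounded by $e^{C(1+\Lambda)}/\rho$. Truncating their Laurent series shows that their $j$th singular values are at most $e^{C(1+\Lambda)-cj}$, with $c>0$ absolute. Both formulas in \eqref{eq:D} now apply, and give
\[
D^{\pm1}\le\prod_{j\ge1}\bigl(1+e^{C(1+\Lambda)-cj}\bigr)\le e^{C(1+\Lambda)^2}.
\]
Thus $|\Delta|\le C(1+\Lambda)^2$. This proves \eqref{eq:main} when $\Lambda$ is bounded below.

\emph{Small $\Lambda$.} Let $X=P-\cC$ and $Z=Q-\cC$, and write $\beta=\beta_0+\beta_1\zeta+\cdots$. Taylor expansion of the kernels, at $0$ and at $\infty$ respectively, gives
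\begin{align*}
2\pi i\,X(\zeta,\xi)&=\beta_0+\tfrac12\beta_1(\zeta+\xi)+\bigl(\tfrac12\beta_0^2+\tfrac1{12}S\bigr)(\xi-\zeta)+\cdots,\\
2\pi i\,Z(\xi,\zeta)&=-\frac1{\zeta\xi}\Bigl[\Phi_1+\Phi_2\Bigl(\frac1\zeta+\frac1\xi\Bigr)+\frac12\Phi_1^2\Bigl(\frac1\zeta-\frac1\xi\Bigr)+\cdots\Bigr].
\end{align*}
By Corollary~\ref{c:coef}, $Z$ has trace norm $O(\Lambda)$, and its omitted terms have trace norm $O(\Lambda^3)$. Also $\|X\|\le C$. So $\log D=\tr(XZ)-\frac12\tr\bigl((XZ)^2\bigr)+O(\Lambda^3)$. Taking residues, we obtain
\[
\log D=-\tr(\beta_0\Phi_1)-\tr(\beta_1\Phi_2)+\tr\bigl((\tfrac12\beta_0^2+\tfrac1{12}S)\Phi_1^2\bigr)-\tfrac12\tr\bigl((\beta_0\Phi_1)^2\bigr)+O(\Lambda^3).
\]
By \eqref{eq:beta}, the off-diagonal entries of $\beta_j$ are $O(R^{-1-j})$ and the diagonal ones are $O(R^{-2-j})$, for $j=0,1$. Combine this with \eqref{eq:homega} and Corollary~\ref{c:coef}. Up to $O(L^3/R^2)$, the four terms are
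\[
-2\re(\gamma\bar\omega),\qquad 0,\qquad -\tfrac14|\gamma|^2h^2-\tfrac1{24}Sh^2,\qquad -\tfrac14|\gamma|^2h^2 .
\]
With \eqref{eq:res} and Proposition~\ref{p:exact}, this proves \eqref{eq:second}. In turn \eqref{eq:second} implies \eqref{eq:main} for small $\Lambda$. \qed

\subsection{Proof of Corollary~\ref{c:V}}

Work in the original variable, with $W=NV$. Since $|G|\le N/y$, \eqref{eq:loop} and Lemma~\ref{l:trick} show that $q/N^2$ is bounded in a fixed disc about $x_0$. For a continuous potential with the stated growth, the mean eigenvalue distribution converges weakly to the equilibrium measure~\cite{Joh}. So $G/N$ tends to the Stieltjes transform $G_V$ of that measure. By Vitali's theorem, $q/N^2$ converges uniformly near $x_0$ to an analytic function $q_\infty$, which equals $(G_V-V'/2)^2$ in $\C_+$.

The value $q_\infty(x_0)$ is real, while $\im(G_V-V'/2)\to-\pi\rho_V(x_0)\neq0$ at $x_0$. Hence $q_\infty(x_0)=-\pi^2\rho_V(x_0)^2$. Rescaling by $\kappa_N$ divides $q$ by $\kappa_N^2$, so \eqref{eq:H} holds with $R=\delta N$. For a fixed pole, the coefficients of $\tilde\phi-\phi$ are $O(1/N)$, and $\res\,(W'\phi)=t_1NV'(x_0)/\kappa_N+O(1/N)$. Since $\tau$ is smooth, the last assertion follows from \eqref{eq:main}. \qed

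\section{The Gaussian Model}\label{s:gue}

It remains to prove Theorem~\ref{t:gue}.

\subsection{The Expansion}

Rescale the variables in \eqref{eq:EN} by $\sqrt N$. Then $W=z^2/(2N)$ and $\phi=u_2/(2z^2)-u_1/z$. Since $u_2\le\ell^3$, $|u_1|\le\ell^2$ and $\min_\R\phi\ge-u_1^2/(2u_2)$, this pole has size at most $2\ell$.

The function $q$ is entire. It has polynomial growth by \eqref{eq:loop} and Lemma~\ref{l:trick}. As $G\sim N/z$ on the imaginary axis,
\[
q=-1+\frac{z^2}{4N^2},\qquad \theta=z-\frac{z^3}{24N^2}+\cdots .
\]
So \eqref{eq:H} holds with $R=N$. Moreover $\tilde\phi=\phi$, $S=1/(4N^2)$ and $\frac12\res\,(W'\phi)=u_2/(4N)$. Thus $\Delta_N=\Delta$. With $m=\lceil N/2\rceil$, the values of the Hermite polynomials at $0$ give
\[
\pi\rho_1(0)=\sqrt{\frac\pi{2N}}\;2m\binom{2m}m4^{-m}=1-\frac{(-1)^N}{4N}+O(N^{-2}).
\]
Since $\rho_1$ is even, \eqref{eq:gamma} yields $\gamma=-i(-1)^N/(4N)+O(N^{-2})$. The bound on $\Delta_N$ and formula \eqref{eq:gue2} now follow from Theorem~\ref{t:main}.

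\subsection{Sharpness}

Take $u_1=0$ and write $u=u_2$, so that $\cD=2u\,\partial_u$. The function $q_f$ is even. Its behaviour at infinity is found as above, and its principal part at $0$ follows from \eqref{eq:A} and \eqref{eq:mom}. The result is
\[
q_f=\frac{z^2}{4N^2}-1+\frac{h_N}{z^2}+\frac{u^2}{4z^6},\qquad h_N=\cD\Bigl(\log E(\phi)-\frac u{4N}\Bigr).
\]
The same formula holds for the local parametrix, with $N=\infty$ and $h_\infty=h$.

By symmetry $g_f(iy)$ is purely imaginary. Its imaginary part is positive for small $y$ and negative for large $y$. So $g_f(iy)^2\le0$ for all $y>0$, with equality somewhere. Now \eqref{eq:loop} gives $|\max_{y>0}y^2q_f(iy)|\le1$, that is,
\begin{equation}\label{eq:hN}
|h_N+m_N|\le1,\qquad m_N=\min_{y>0}\Bigl(y^2+\frac{y^4}{4N^2}+\frac{u^2}{4y^4}\Bigr).
\end{equation}
For $N=\infty$ the minimum is at $y^2=2(u/4)^{2/3}$. Therefore
\begin{equation}\label{eq:hinf}
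h=-3(u/4)^{2/3}+O(1),\qquad m_N-m_\infty\sim(u/4)^{4/3}N^{-2}\quad\text{as }u/N^3\to0 .
\end{equation}

For (a), recall that $\omega$ is imaginary. By \eqref{eq:gue2}, $N|\Delta_N|\to|\omega|/2$ for fixed $u$. By \eqref{eq:homega}, $4|\omega|^2=-2u^{3/2}\partial_u(u^{-1/2}h)$. If $\omega$ were $o(u^{1/3})$ as $u\to\infty$, then $h$ would be $o(u^{2/3})$, contrary to \eqref{eq:hinf}. This proves (a).

For (b), we must show that $\Delta_N\sim-\frac38(u/4)^{4/3}N^{-2}$ when $u/N\to\infty$, $u/N^3\to0$, and $u/N^{3/2}$ tends to $0$ or $\infty$. If $u/N^{3/2}\to0$, the term $-h^2/(24N^2)$ dominates in \eqref{eq:gue2}, and \eqref{eq:hinf} gives the claim. If $u/N^{3/2}\to\infty$, we use \eqref{eq:hN}:
\[
2u\,\partial_u\Delta_N=h_N-h=-(m_N-m_\infty)+O(1).
\]
Integrate from $u=N^{3/2}$, where $\Delta_N=O(1)$. By \eqref{eq:hinf} the main term is as claimed, and the error $O(1+\log(u/N^{3/2}))$ is of smaller order. Finally, for $u=\alpha^2N^{3/2}$, formula \eqref{eq:gue2} gives
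\[
\Delta_N=-\tfrac38(\alpha/2)^{8/3}+O(\alpha^4)+o(1),
\]
whose upper limit is negative when $\alpha$ is small. \qed

\end{document}
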